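# Dynamic barter exchange with cycles of any bounded length

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by kidney exchange, we study the dynamic barter model of Anderson, Ashlagi, Gamarnik and Kanoria. Items arrive one at a time, each ordered pair is compatible with probability $p$, and items leave in directed cycles of length at most $k$. Their analysis covers $k=2$ and $k=3$. We treat every $k\ge4$, as $p\to0$.

We prove that the mean waiting time of every greedy policy is asymptotic to $(\ln\frac{k}{k-1})^{1/(k-1)}p^{-k/(k-1)}$. For every $k\ge4$, this is within a factor $1.048$ of the best online policy. For all sufficiently large $k$, greedy policies attain the optimal constant exactly. The lower bounds extend the transversal argument of Rahme and Moyal by combining a partial transversal, built online, with a partition function of the remaining cycles.

# Introduction

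### 1. Context and motivation

In a barter market, each agent brings one good and wants another. Trades take place along directed cycles. The length of a cycle is capped, because all its transfers must be simultaneous. The operator can execute a cycle as soon as it appears, or wait in the hope of finding a better family of disjoint cycles.

The model of [2, 3] isolates this choice when compatibilities are rare. For two-way exchanges, the greedy policy is asymptotically optimal. For three-way exchanges, it is shown there to have waiting time of order $p^{-3/2}$, which is optimal up to a constant factor among *monotone* policies.

### 2. Problem statement

These results leave two questions open for $k\ge4$. How long do items wait under a greedy policy? Can a policy that delays its decisions do better?

The second question is delicate. Near the greedy equilibrium, the probability that an arrival closes a cycle is a convex function of the buffer size. An oscillating buffer therefore creates more opportunities than a steady buffer with the same mean. One has to show that conflicts between cycles cancel this gain, whichever items the policy keeps.

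### 3. Objectives and contributions

We answer the first question for every $k\ge4$. For the second, we show that greedy is within $4.8\%$ of optimal for every $k\ge4$, and asymptotically optimal for all but finitely many $k$. Competing policies need not be monotone, Markov or stationary.

Our starting point is the counting method of Rahme's thesis [13, Section 4.1]; see also [14]. Let $X(\cdot)$ count the waiting items in a matching model on a hypergraph with node set $\mathcal V$ and rank $k$, and let $K$ be a transversal. No matching can decrease $X(\mathcal V)-kX(K)$. The drift of this quantity under arrivals alone thus gives a necessary condition of stability for every policy.

Here the hypergraph of cycles is random and changes with time. We mark some arrivals, which form a transversal of part of this hypergraph, and count the matchings of the rest with suitable weights. This again gives a quantity on which every exchange acts in the same direction.

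### 4. Outline

Part I defines the model and reviews earlier work. In Part II, Section 3 states the results. Section 4 reduces the lower bounds to inequalities in finitely many real variables, and Section 5 proves these inequalities. Section 6 contains the remaining proofs.

# Part I. Background

## 1. Definitions and fundamental concepts

### 1.1 The model

Item $t$ arrives at time $t=1,2,\dots$. Each arc $s\to t$ with $s\ne t$ is present with probability $p$, independently of the others. Let $\mathcal F_t$ be generated by the arcs among $1,\dots,t$ and an independent random seed.

**Definition 1.1.** Set $V_0=\emptyset$. At time $t$, a *policy* removes from $V_{t-1}\cup\{t\}$ an $\mathcal F_t$-measurable family of disjoint directed cycles of length at most $k$. The remaining set is the *buffer* $V_t$. The policy is *greedy* if it removes one such cycle through $t$ whenever one exists, with arbitrary tie-breaking.

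The sum $\sum_{t\le T}|V_t|$ is the total time waited up to $T$. The lower and upper mean waiting times of a policy $\Pi$ are therefore
$$\underline W(\Pi)=\liminf_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E|V_t|,\qquad \overline W(\Pi)=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E|V_t|.$$
Let $W^*=\inf_\Pi\underline W(\Pi)$. Throughout, $k\ge4$ and
$$j=k-1,\qquad \varepsilon=1/j,\qquad N=p^{-k/j},\qquad F(z)=k(1-e^{-z^j}),\qquad a_k=\Big(\ln\frac kj\Big)^{1/j}.$$
Thus $F(a_k)=1$. Except in Section 5, asymptotic notation refers to $p\to0$ with $k$ fixed, and is uniform in time and in the policy.

### 1.2 Useful probabilistic results

**Theorem 1.1** ([4, Theorem 2]). *Let $(I_\alpha)$ be finitely many indicators. Suppose that $\alpha\in B_\alpha$ and that $I_\alpha$ is independent of $(I_{\alpha'})_{\alpha'\notin B_\alpha}$. Set*
$$b_1=\sum_\alpha\sum_{\alpha'\in B_\alpha}\mathbb EI_\alpha\,\mathbb EI_{\alpha'},\qquad b_2=\sum_\alpha\sum_{\alpha'\in B_\alpha\setminus\{\alpha\}}\mathbb E[I_\alpha I_{\alpha'}].$$
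*Then $(I_\alpha)$ is within total variation distance $4(b_1+b_2)$ of a family of independent Poisson variables with the same means.*

Let $\mathcal P(S',S)$ be the set of directed paths $s_1\to\dots\to s_j$ with $s_1\in S'$ and $s_2,\dots,s_j\in S$. An item $t$ *closes* such a path if $t\to s_1$ and $s_j\to t$.

**Lemma 1.1.** *Fix $L$, a set $B$ of at most $LN$ items, and $t\notin B$. There is an event of probability $1-o(1)$, determined by the arcs within $B$, on which the following hold uniformly over all $S',S\subset B$.*

1. *$p^2|\mathcal P(S',S)|=|S'|\,|S|^{j-1}/N^j+o(1)$.*
2. *Given the arcs within $B$, the indicators that $t$ closes the paths of $\mathcal P(S',S)$ are within total variation distance $o(1)$ of independent Poisson variables of mean $p^2$.*

*Moreover, the expected number of cycles through $t$ in $B\cup\{t\}$ is at most $L^j$ for length $k$, and $o(1)$ for smaller lengths.*

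On this event we call $B$ *regular*. Because the estimates hold for all subsets at once, they apply to subsets chosen by a policy. The lemma is proved in Section 6.2.

## 2. Literature review

**Matching models.** Mairesse and Moyal [10] introduced stochastic matching on general graphs. Rahme and Moyal [13, 14] extended it to hypergraphs. They proved that stability requires every transversal to receive more than a fraction $1/k$ of the arrivals [13, Proposition 4.2]. General stabilizability criteria were obtained recently in [11, 12]. All these works concern a fixed finite hypergraph.

**Barter exchange.** Besides the results recalled above, Anderson et al. [3] show that an unbounded chain gives waiting time of order $1/p$. They also predict the three-way greedy constant by requiring that an arrival close a triangle with probability $1/3$. The equation $F(a_k)=1$ is the analogue of their prediction. Blum and Mansour [6] give efficient chain policies, Ashlagi et al. [5] study two-way cycles and chains with two types of agents, and Akbarpour et al. [1] study pairwise matching with departures.

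**Positioning.** We know of no earlier analysis of this model for $k\ge4$. Beyond the transversal argument, we use two classical ideas: the first-moment method for independent sets in random graphs [7], and the deletion recursion for matching partition functions [9].

# Part II. Contributions

## 3. Main results

**Theorem 3.1.** *For every $k\ge4$ and every greedy policy $\Pi$, both $\underline W(\Pi)$ and $\overline W(\Pi)$ equal $(a_k+o(1))\,p^{-k/(k-1)}$.*

**Theorem 3.2.** *For every $k\ge4$,*
$$W^*\ge\big(k^{-1/(k-1)}-o(1)\big)\,p^{-k/(k-1)}.$$

The ratio of the two constants is $(k\ln\frac k{k-1})^{1/(k-1)}$. It decreases in $k$ and is at most $1+\frac1{2(k-1)^2}$.

| $k$ | lower bound | greedy | ratio |
|---|---|---|---|
| 4 | 0.6300 | 0.6601 | 1.0479 |
| 5 | 0.6687 | 0.6873 | 1.0278 |
| 10 | 0.7743 | 0.7788 | 1.0058 |

For large $k$ we remove the gap altogether.

**Theorem 3.3.** *There exists $k_0$ such that, for every fixed $k\ge k_0$,*
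$$\lim_{p\to0}p^{k/(k-1)}\,W^*=\Big(\ln\frac k{k-1}\Big)^{1/(k-1)}.$$
*Thus every greedy policy is asymptotically optimal among all policies.*

## 4. A necessary condition for all policies

We use two schemes, each with a target level $x_0$ and a scale $\beta$.

- **Scheme I:** $x_0=k^{-1/j}$ and $\beta=j/x_0$. No item will be marked.
- **Scheme II:** $x_0=a_k$ and $\beta=F'(a_k)=\gamma j/a_k$, where $\gamma=j\ln(1+1/j)<1$.

In both schemes $\beta x_0\le j$.

### 4.1 The weights

Let $H(q)=-q\ln q-(1-q)\ln(1-q)$. For $(r_0,r_1,r_2)=(e-1,\,2/3,\,1/4)$, set
$$q_i=\frac{r_i}{(1+r_i)\ln(1+r_i)},\qquad D_i=1-H(q_i)+\ln\ln(1+r_i)-q_i\ln r_i,$$
and let $q_3=D_3=1$. The function $s\mapsto\ln\ln(1+e^s)$ is concave, with slope $q_i$ at $\ln r_i$. Together with $\ln(1+r)\le r$, this gives
$$\ln\ln(1+r)\le D_i-1+H(q_i)+q_i\ln r\qquad(r>0,\ 0\le i\le3).\tag{4.1}$$

Let $J_0=[0,\frac12]$, $J_1=[\frac12,2]$, $J_2=[2,\frac{13}2]$ and $J_3=[\frac{13}2,\infty)$. Two variables $M,m\ge0$ will always be linked by $m(0)=0$ and $dm/dM=q_i$ on $J_i$. Since $m(13/2)>5.52$, we have $M\le m+1$. For $\lambda\in\mathbb R$, define
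$$\theta=\theta(\lambda,m)=\exp\frac{\lambda-H(q_i)}{q_i}\qquad(M\in J_i).$$
At a common endpoint of two intervals, use an index giving the larger value. Concavity of the logarithm gives $\ln(1+\theta)\ge q_i\ln\theta+H(q_i)$, that is,
$$1+\theta\ge e^\lambda.\tag{4.2}$$

With $c=1.9$, define also
$$\kappa(v)=\big(1+c(v-\varepsilon)\big)\mathbf 1_{\{v\ge\varepsilon\}},\qquad S(\lambda)=\min\big\{(\lambda-1)^+/c,\ 1/4\big\}.$$

A *state* is a triple $(z,m,v)$ with $0\le m\le\beta z$ and $0\le v\le\frac14+\varepsilon$. Its coordinates will measure the number of unmarked items, the size of a matching among them, and the number of marked items. Write $\xi=\beta(z-x_0)$ and $y=z-m/\beta$, and set
$$\Psi(\lambda;z,m,v)=\int_0^m\ln\theta(\lambda,u)\,du-\lambda\xi+\int_0^v\max\{\lambda,\kappa(u)\}\,du-\int_1^\lambda\big(u-1+S(u)\big)\,du.$$
Call $\lambda$ *optimal* for the state if it maximizes $\Psi$ over $\mathbb R$.

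**Lemma 4.1.** *An optimal $\lambda$ exists, and any optimal $\lambda$ satisfies*
$$\lambda+\xi=1+M+w,\qquad\text{where}\quad -S(\lambda)\le w\le\min\{v,\varepsilon\}.\tag{4.3}$$
*If moreover $\kappa(v)>\lambda>0$, then $w=\varepsilon\le v$.*

*Proof.* The function $\Psi$ is continuous and tends to $-\infty$ as $|\lambda|\to\infty$. Its third term is convex in $\lambda$ and the others are differentiable, so both one-sided derivatives vanish at a maximum. This gives the identity, with $w=s-S(\lambda)$, where $s$ is the length of $\{u\in[0,v]:\kappa(u)\le\lambda\}$.

Since $v\le\frac14+\varepsilon$, we have $0\le s\le\min\{v,\varepsilon+S(\lambda)\}$. If $\kappa(v)>\lambda>0$, then $v\ge\varepsilon$ and $s=\varepsilon+S(\lambda)$. ∎

### 4.2 The criterion

Let $R$ be Poisson with mean $z^j$. Put $\vartheta=\theta\,(y/z)^j$, with $\vartheta=0$ if $z=0$, and $\Lambda=\max\{\lambda,\kappa(v)\}$. Define
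$$\mathcal A=k\,\mathbb E\ln(1+\vartheta R),\qquad \mathcal B=k\,\mathbb P(R=1)\ln(1+\vartheta)+k\,\mathbb P(R\ge2)\,\Lambda.$$

**Proposition 4.1.** *Suppose that the following holds for every state and every optimal $\lambda$.*

- *In Scheme I: $\mathcal A\le\lambda+\xi$ when $v=0$.*
- *In Scheme II:*
$$\mathcal A\le\lambda+\xi+\varepsilon v\quad\text{when } v\ge\tfrac14\text{ or }\xi\ge\tfrac13,\tag{4.4}$$
$$\mathcal B\le\lambda+\xi+\varepsilon v\quad\text{when } v\le\tfrac14\text{ and }\xi\le\tfrac13.\tag{4.5}$$

*Then $W^*\ge(x_0-o(1))N$.*

*Proof.* Fix a policy and a constant $L$. Put $n=\lfloor LN\rfloor$ and $h=\beta k/N$. Constants $C$ may depend on $k$ and $L$.

**Step 1: the potential.** Let $Y_t=V_t\cap(t-n,t]$. We split $Y_t$ into a set $U_t$ of unmarked items and a set $K_t$ of marked items, and write
$$z_t=|U_t|/N,\qquad \xi_t=\beta(z_t-x_0),\qquad v_t=\beta j|K_t|/N.$$
In Scheme II, item $t$ is marked on arrival exactly when $v_{t-1}<\frac14$, $\xi_{t-1}<\frac13$, and $t$ closes at least two paths of $\mathcal P(U_{t-1},U_{t-1})$. Marks are permanent and do not affect the policy. For small $p$ we have $v_t\le\frac14+\varepsilon$. Also,
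$$\xi_t+\varepsilon v_t=\beta\big(|Y_t|/N-x_0\big).\tag{4.6}$$

A *matching* is a family $\mathcal M$ of disjoint $k$-cycles of unmarked items, possibly empty. For a configuration $(U,K)$, define
$$\phi(\lambda)=\ln\sum_{\mathcal M\text{ in }U}\exp\frac{\Psi(\lambda;z,h|\mathcal M|,v)}h,\qquad \Phi=\frac1{\sqrt h}\ln\int_Ie^{\sqrt h\,\phi(\lambda)}\,d\lambda,$$
where $I=[-\beta L,\,k+2]$. By (4.3) and $M\le m+1\le\xi+j+1$, this interval contains every optimal $\lambda$ of every state with $z\le L$. For fixed $p$ and $L$, the potential $\Phi$ is bounded.

We pass from $Y_{t-1}$ to $Y_t$ by first adding $t$ and then deleting items.

**Step 2: exchanges do not increase the potential.** Fix $\lambda\in I$ and delete a $k$-cycle $Z$.

Suppose first that $Z$ is unmarked. Then $\xi$ decreases by $h$, so the weight of each surviving matching $\mathcal M$ is multiplied by $e^\lambda$. Before the deletion, both $\mathcal M$ and $\mathcal M\cup\{Z\}$ were counted. The ratio of their weights was
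$$\tilde\theta=\exp\Big(\frac1h\int_m^{m+h}\ln\theta(\lambda,u)\,du\Big),\qquad m=h|\mathcal M|.$$
By (4.2), $1+\tilde\theta\ge e^\lambda$. Hence $\phi(\lambda)$ does not increase.

Next, deleting one unmarked item increases $\phi(\lambda)$ by at most $\lambda^+/k$. Deleting one marked item decreases it by at least $j\lambda^+/k$. If $Z$ contains a mark, it has at most $j$ unmarked items, so again $\phi(\lambda)$ does not increase. This is the transversal count of [13].

These bounds hold for every $\lambda\in I$, so they pass to $\Phi$. In particular, deleting any single item increases $\Phi$ by at most $2$.

Call a deletion *exceptional* if it is not part of the removal of a $k$-cycle contained in $Y_{t-1}\cup\{t\}$. Call item $s$ *overdue* if $s\in V_{s+n}$. An exceptionally deleted item is overdue, or leaves in a cycle with an overdue item, or leaves in a shorter cycle contained in $Y_{t-1}\cup\{t\}$.

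At most $n^{-1}\sum_{t\le T}|V_t|$ items become overdue by time $T$. Charging each shorter cycle to its latest item and using Lemma 1.1, we bound the expected number of exceptional deletions by
$$\frac kn\sum_{t\le T}\mathbb E|V_t|+o(1)\,T.\tag{4.7}$$

**Step 3: typical parameters are almost optimal.** Consider the configuration at time $t-1$. Let $\nu$ be the probability measure on $I$ with density proportional to $e^{\sqrt h\phi}$. Let $\langle\cdot\rangle_\lambda$ denote the average over matchings with the weights that define $\phi(\lambda)$. Put $\phi^*=\max_I\phi$ and fix $\eta>0$.

Since $\phi$ is $C/h$-Lipschitz,
$$\nu\big(\phi<\phi^*-\eta/(2h)\big)\le Ch^{-1}e^{-\eta/(2\sqrt h)}=o(1).$$
Say that $m$ is *good for $\lambda$* if $\Psi(\lambda;z,m,v)\ge\max_{\lambda'}\Psi(\lambda';z,m,v)-\eta$. If $m$ is not good, the matchings with $h|\mathcal M|=m$ have total weight at most $e^{\phi^*-\eta/h}$. Indeed, their total weight at an optimal $\lambda'$ is at most $e^{\phi^*}$.

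There are at most $n+1$ possible sizes. Thus, outside a set of $\lambda$ of $\nu$-measure $o(1)$, the value $h|\mathcal M|$ is good with $\langle\cdot\rangle_\lambda$-probability $1-o(1)$.

**Step 4: arrivals.** Let $R_t$ be the number of paths of $\mathcal P=\mathcal P(U_{t-1},U_{t-1})$ closed by $t$. Let $\Delta(\lambda)$ and $\Delta\Phi$ be the changes in $\phi(\lambda)$ and $\Phi$ caused by adding $t$. If $t$ is unmarked, then
$$\Delta(\lambda)=-\frac\lambda k+\ln\Big(1+\sum_{P\text{ closed by }t}\pi_P\Big),\qquad \pi_P=\big\langle\tilde\theta\,\mathbf 1_{\{P\text{ avoids }\mathcal M\}}\big\rangle_\lambda.$$
If $t$ is marked, put $\Lambda'=\max\{\lambda,\kappa(v+h)\}$. Then
$$0\le\Delta(\lambda)\le\frac jk\Lambda'\le-\frac\lambda k+\Lambda'.$$
In all cases $|\Delta(\lambda)|\le C+\ln(1+R_t)$. The inequality $\ln x\le x-1$ and Taylor's formula give
$$\Delta\Phi\le\int\Delta(\lambda)\,\nu(d\lambda)+C\sqrt h\,(1+R_t).\tag{4.8}$$

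Suppose that the set of the (at most) $n$ arrivals preceding $t$ is regular, and condition on $\mathcal F_{t-1}$. A matching leaves $yN$ unmarked items uncovered. By Lemma 1.1(1), applied to all these uncovered sets,
$$p^2|\mathcal P|=z^j+o(1),\qquad p^2\sum_{P\in\mathcal P}\pi_P=z^j\bar\vartheta+o(1),\qquad\text{where }\ \bar\vartheta=\big\langle\tilde\theta\,(y/z)^j\big\rangle_\lambda.$$

By Lemma 1.1(2), we may replace the closing indicators by independent Poisson variables. This changes expectations by $o(1)$, because $\ln(1+R_t)$ has bounded second moment under both laws. Given their number, the closed paths are then independent and uniform in $\mathcal P$. Both $\mathcal A$ and $\mathcal B$ are nondecreasing and $kz^j$-Lipschitz in $\vartheta$. Jensen's inequality therefore gives
$$k\,\mathbb E[\Delta(\lambda)\mid\mathcal F_{t-1}]\le-\lambda+\mathcal C+o(1).$$
Here $\mathcal C$ is $\mathcal B$ if marking is currently allowed and $\mathcal A$ otherwise, evaluated at $\bar\vartheta$ and $\Lambda'$.

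By Step 3, outside a set of $\nu$-measure $o(1)$, the average $\bar\vartheta$ is at most $o(1)$ plus the value of $\tilde\theta(y/z)^j$ at some good $m$. Now $\Psi$ is continuous, $\theta$ and $\kappa$ are upper semicontinuous, and the regions in the hypothesis are closed. By compactness, the hypothesis holds for good pairs $(\lambda,m)$, with $\tilde\theta$ and $\Lambda'$, up to an error that vanishes as $\eta,h\to0$.

Integrating over $\nu$ in (4.8) yields
$$k\,\mathbb E[\Delta\Phi\mid\mathcal F_{t-1}]\le\xi_{t-1}+\varepsilon v_{t-1}+o(1).$$
The event that regularity fails contributes $o(1)$ to the unconditional expectation, by Cauchy–Schwarz and $\mathbb ER_t\le L^j$.

**Step 5: summation.** Add the increments up to time $T$, divide by $T$, and use the boundedness of $\Phi$. With (4.6) and (4.7), this gives
$$\Big(\frac\beta k+\frac{2kN}n\Big)\frac{\underline W(\Pi)}N\ge\frac\beta k\,x_0-o(1),$$
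uniformly in $\Pi$. Let $p\to0$ and then $L\to\infty$. ∎

## 5. Proofs of Theorems 3.2 and 3.3

### 5.1 The basic inequality

Fix a state and an optimal $\lambda$, with $w$ as in (4.3). Define
$$g=\ln(1+\theta e^{-m}),\qquad \Gamma=\ln\frac{\lambda+\xi}{e^\xi g}=\ln(1+M+w)-\xi-\ln g.$$
Note that $q_0=1-1/e$. For $M\in J_0$ we also use $\tau=\lambda-1-q_0^2M$ and the functions
$$G(\tau)=\ln\big(1+(e-1)e^{\tau/q_0}\big),\qquad \psi(\tau)=\tau-\ln G(\tau).$$

The function $G$ is convex with $G(0)=G'(0)=1$, so $G(\tau)\ge1+\tau$. Moreover $\psi'=1-\ell(G)/q_0$, where $\ell(x)=(1-e^{-x})/x$ is convex and strictly decreasing. Hence $\psi$ is strictly convex, and
$$\psi(0)=\psi'(0)=0,\qquad \psi''(0)=1-\frac1{e-1}>0.41.\tag{5.1}$$
Bounding $\ell$ by its chord on $[1,\frac32]$ gives $\psi'(\tau)\ge0.36\,\tau$ on $[0,\frac12]$. Thus
$$\psi(\tau)\ge0.18\,\min\{\tau,\tfrac12\}^2\qquad(\tau\ge0).\tag{5.2}$$

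**Lemma 5.1.** *Suppose that $w\le1/50$, and let $i$ be the index used in $\theta$.*

1. *If $i\ge1$, then $\Gamma\ge1/50-w^+$.*
2. *If $i=0$, then $g=G(\tau)$ and*
$$\Gamma\ge\frac{\psi(\tau)}{18}+\frac M8-\frac{(w^+)^2}2.$$
*If also $w\ge0$, the term $\psi(\tau)/18$ can be replaced by $\psi(\tau)$.*

*Proof.* (1) Apply (4.1) with $r=\theta e^{-m}$ to get $\ln g\le\lambda-1+D_i-q_im$. By (4.3),
$$\Gamma\ge f_i(M)+\Big[\ln\frac{1+M+w}{1+M}-w\Big],\qquad f_i(M)=\ln(1+M)-M+q_im-D_i.$$
Here $M\ge\frac12$ and $w\ge-\frac14$, so the bracket is at least $-w^+$. Each $f_i$ is concave on $J_i$, and $f_3$ is increasing. It therefore suffices to check that the endpoint values exceed $0.02$.

| $i$ | $q_i$ | $D_i$ | $m$ at left end | $f_i$ at left end | $f_i$ at right end |
|---|---|---|---|---|---|
| 1 | 0.78305 | 0.12275 | 0.31606 | 0.030 | 0.143 |
| 2 | 0.89628 | 0.40940 | 1.49063 | 0.025 | 0.056 |
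| 3 | 1 | 1 | 5.52391 | 0.039 | $+\infty$ |

(2) Here $m=q_0M$ and $\theta=(e-1)e^{(\lambda-1)/q_0}$, so $g=G(\tau)$. With $\varrho(u)=u-\ln(1+u)$, identity (4.3) gives
$$\Gamma=\psi(\tau)+q_0^2M-\varrho(M+w).\tag{5.3}$$
If $M+w\ge0$, then
$$\varrho(M+w)\le\tfrac12(M+w^+)^2\le0.27M+\tfrac12(w^+)^2.$$
Since $q_0^2>0.399$, both claims follow in this case.

Otherwise let $u=-(M+w)>0$. Then $u\le S(\lambda)-M$, so $u\le\frac14$ and $u\le\min\{\tau,\frac12\}/c$. By (5.2),
$$\varrho(-u)\le0.61\,u^2\le0.17\min\{\tau,\tfrac12\}^2\le\tfrac{17}{18}\psi(\tau).$$
Substituting in (5.3) finishes the proof. ∎

### 5.2 Proof of Theorem 3.2

Jensen's inequality, conditionally on $R\ge1$, gives in either scheme
$$\mathcal A\le F(z)\ln\Big(1+\frac{\theta\,ky^j}{F(z)}\Big).\tag{5.4}$$
The right side increases with $F(z)$ and with $ky^j$. In Scheme I,
$$F(z)\le kz^j=(1+\xi/j)^j\le e^\xi,\qquad ky^j\le e^{\xi-m}.$$
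Thus $\mathcal A\le e^\xi g$. Since $v=0$, we have $w\le0$, and Lemma 5.1 gives $\Gamma\ge0$. Hence $\mathcal A\le\lambda+\xi$, and Proposition 4.1 applies. ∎

### 5.3 Proof of Theorem 3.3

The upper bound is Theorem 3.1. For the lower bound, we verify (4.4) and (4.5) for large $k$. These inequalities do not involve $p$, and asymptotic notation now refers to $k\to\infty$.

**Preliminary bounds.** The derivative $(\ln F)'(z)=\frac jz\cdot\frac{z^j}{e^{z^j}-1}$ is decreasing. So $\ln F$ lies below its tangent at $a_k$, which means $F(z)\le e^\xi$. Using $x\le e^{x-1}$, we also have
$$ky^j=ka_k^j\,\gamma^{-j}\Big(\gamma+\frac{\xi-m}j\Big)^j\le e^{\xi-m+\sigma},\qquad \sigma=\ln(ka_k^j)+j(\gamma-1-\ln\gamma).$$
Since $\gamma=1-\varepsilon/2+O(\varepsilon^2)$, we have $0\le\sigma=O(\varepsilon)$. By (5.4),
$$\mathcal A\le e^\sigma e^\xi g.\tag{5.5}$$

Now suppose that $\xi\le\frac13$. For large $k$, $\beta z=\xi+\gamma j\le j$. Hence $(y/z)^j\le e^{-m}$ and $\ln(1+\vartheta)\le g$. Put $\chi=kz^{2j}/2$. Then
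$$k\,\mathbb P(R\ge2)\le k\,\mathbb E(R-1)^+\le\chi\le\tfrac12\varepsilon\,e^{2\xi+2\sigma}.$$
Using the concavity of $r\mapsto\ln(1+\vartheta r)$ for the first bound below, we obtain
$$\mathcal A\le e^\xi g+\chi\ln(2-e^{-g}),\qquad \mathcal B\le e^\xi g+\chi(\Lambda-g)^+.\tag{5.6}$$

Suppose that, for infinitely many $k$, (4.4) or (4.5) fails at some state and optimal $\lambda$. Along a subsequence, one of two cases occurs.

**Case 1: $(M,\lambda)$ stays away from $(0,1)$.** Since $w\le\varepsilon\to0$, Lemma 5.1 gives $\Gamma\ge c_0$ eventually, for some $c_0>0$. Thus $e^\xi g\le e^{-c_0}(\lambda+\xi)$, and (5.5) implies (4.4) for large $k$.

For (4.5), note that $\Lambda\le2+M+|\xi|$ and $\lambda+\xi\ge\frac34(1+M)$. When $\xi\le\frac13$, it follows that $\chi\Lambda=O(\varepsilon)(\lambda+\xi)$. So (5.6) implies (4.5) for large $k$.

**Case 2: $(M,\lambda)\to(0,1)$.** Then $w,\xi,\tau,\Gamma\to0$, while $g\to1$ and $\chi\le(\frac12+o(1))\varepsilon$. Put
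$$\Sigma=\lambda+\xi-e^\xi g=(1+o(1))\,\Gamma.$$

In (4.4) we eventually have $v\ge\frac14$. Lemma 5.1 gives $\Sigma\ge-\varepsilon^2$. Since $\frac12\ln(2-1/e)<0.245$, for large $k$,
$$\chi\ln(2-e^{-g})\le\varepsilon/4-\varepsilon^2\le\Sigma+\varepsilon v.$$
By (5.6), inequality (4.4) holds.

For (4.5), we need $\chi(\Lambda-g)^+\le\Sigma+\varepsilon v$. Recall that $g\ge1+\tau=\lambda-q_0^2M$. There are two possibilities.

- If $\Lambda=\lambda$, then eventually $\chi(\Lambda-g)^+\le\varepsilon M$ and $\Sigma\ge M/9-(w^+)^2$. By (4.3), $(w^+)^2\le\varepsilon v$, and the required bound follows.

- If $\Lambda=\kappa(v)>\lambda$, then $w=\varepsilon\le v$ by Lemma 4.1. Eventually $\chi\le0.52\,\varepsilon$, and $0.52\,c<1$, so
$$\chi(\Lambda-g)^+\le\varepsilon(v-\varepsilon)+0.52\,\varepsilon|\tau|.$$
Lemma 5.1 and (5.1) give $\Sigma\ge0.2\,\tau^2-0.6\,\varepsilon^2$ for large $k$. Therefore
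$$\Sigma+\varepsilon v-\chi(\Lambda-g)^+\ge0.2\,\tau^2-0.52\,\varepsilon|\tau|+0.4\,\varepsilon^2\ge0,$$
because $0.52^2<4\cdot0.2\cdot0.4$.

Both cases contradict the assumed failure. Proposition 4.1 thus applies for all large $k$. ∎

## 6. Remaining proofs

### 6.1 Proof of Theorem 3.1

Fix a time $s$ and condition on $\mathcal F_s$. Items of $V_s$ are *old*, and later items are *new*. Given $L$, let $O$ consist of the $\min\{|V_s|,\lfloor LN\rfloor\}$ earliest old items. Let $X_t$ be the set of new items in $V_t$, and put $u_t=|X_t|/N$ and $\omega_t=|O\cap V_t|/N$. Consider three events:

- $A_t$: item $t$ closes a path of $\mathcal P(X_{t-1},X_{t-1})$;
- $A'_t$: item $t$ closes a path of $\mathcal P(X_{t-1}\cup(O\cap V_{t-1}),X_{t-1})$;
- $E_t$: item $t$ lies on a cycle of length less than $k$ in $X_{t-1}\cup\{t\}$.

These paths use no arc between two old items. We may therefore apply Lemma 1.1 with those arcs replaced by independent copies. For any fixed $C$ and $s<t\le s+CN$, we get $\mathbb P(E_t)=o(1)$ and
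$$\mathbb P(A_t\mid\mathcal F_{t-1})=1-e^{-u_{t-1}^j},\qquad \mathbb P(A'_t\mid\mathcal F_{t-1})=1-e^{-(u_{t-1}+\omega_{t-1})u_{t-1}^{j-1}},\tag{6.1}$$
up to errors of mean absolute value $o(1)$, uniformly in the past.

**Step 1: a moment bound.** Let $\alpha=1/(10k)$ and $n=\lfloor\alpha N\rfloor$. Choose $L$ with $\exp(-(L-k)\alpha^{2(j-1)})\le\alpha$, and suppose that $|V_s|\ge LN$. During the next $n$ steps, $\omega_t\ge L-k$.

The set $X_t$ grows only when $A'_t$ fails. By (6.1), this has probability at most $\alpha+o(1)$ while $u_{t-1}\ge\alpha^2$. Hence
$$\mathbb E|X_{s+n}|\le(2\alpha+o(1))\,n.$$

At least $(n-|X_{s+n}|)/k$ cycles are removed during these steps. Since $u_t\le\alpha$, the expected number containing no old item is at most $(\alpha+o(1))n$. Thus, for small $p$,
$$\mathbb E\big[|V_{s+n}|-|V_s|\big]\le\Big(3\alpha-\frac{1-2\alpha}k+o(1)\Big)n\le-\frac n{2k}.$$

The process $Z_i=|V_{in}|/n$ has increments in $[-k,1]$. As in [8], take $b=1/(4k^3)$ and use $e^x\le1+x+x^2$ for $|x|\le1$. This gives
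$$\mathbb Ee^{bZ_{i+1}}\le\Big(1-\frac b{4k}\Big)\mathbb Ee^{bZ_i}+O(1).$$
Consequently, for a constant $C_k$ and all small $p$,
$$\sup_t\mathbb E\big(|V_t|/N\big)^2\le C_k.\tag{6.2}$$

**Step 2: concentration.** Now let $L$ and $C$ be arbitrary, put $n=\lfloor CN\rfloor$, and suppose that $|V_s|\le LN$. Then $O=V_s$. Call a step *special* if it removes an old item. There are at most $LN$ special steps.

If step $t$ is not special and $E_t$ fails, then $|X_t|-|X_{t-1}|=1-k\mathbf 1_{A_t}$. Apply Taylor's formula to $Q(u)=\sqrt{1+(u-a_k)^2}$, whose first two derivatives are bounded by $1$. Summing and using (6.1) gives
$$\sum_{t=s}^{s+n-1}\mathbb E\big[Q'(u_t)(F(u_t)-1)\big]\le(2+kL+o(1))N.$$
Also, step $t$ is special on $A'_t\setminus(A_t\cup E_t)$. Since $A_t\subset A'_t$, (6.1) gives
$$\sum_{t=s}^{s+n-1}\mathbb E\Big[e^{-u_t^j}\big(1-e^{-\omega_tu_t^{j-1}}\big)\Big]\le(L+o(1))N.$$

Both integrands are nonnegative. Fix $\eta\in(0,a_k)$. Their sum is at least some $c_\eta>0$ whenever $|u_t+\omega_t-a_k|>\eta$. Indeed, the first is bounded away from zero if $|u_t-a_k|>\eta/2$. Otherwise $\omega_t>\eta/2$, and the second is bounded away from zero.

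Cut time into blocks of length $n$, and apply (6.2) at the start of each block. The upper long-run average of $\mathbb P\big(\big||V_t|/N-a_k\big|>\eta\big)$ is then at most
$$\frac{C_k}{L^2}+\frac{2+(k+1)L}{Cc_\eta}+o(1).$$
Let $p\to0$, then $C\to\infty$, then $L\to\infty$. By (6.2) and Cauchy–Schwarz, and since $\eta$ is arbitrary,
$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E\big||V_t|/N-a_k\big|=o(1).$$
This proves the theorem. ∎

### 6.2 Proof of Lemma 1.1

Put $d=Np$, so that $N=d^k$, $p=d^{-j}$ and $d\to\infty$. Let $A$ be the adjacency matrix on $B$, and let $\mathbf J$ be the all-ones matrix. With probability $1-o(1)$, the following three properties hold.

(a) All in-degrees and out-degrees are at most $2Ld$. This follows from Chernoff's bound.

(b) $|x^{\mathsf T}(A-p\mathbf J)x'|\le Nd^{2/3}$ for all $x,x'\in[0,1]^B$. By bilinearity, it suffices to consider the at most $4^{LN}$ pairs of indicator vectors. By Bernstein's inequality, each fails with probability $e^{-\Omega(Nd^{1/3})}$.

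(c) At most $p^{-2}/d$ walks on $j$ vertices repeat a vertex, and at most $p^{-2}/d$ pairs of distinct paths on $j$ vertices have the same first and the same last vertex. Each such object spans a connected digraph with $r\le2j-2$ vertices and at least $r$ arcs. Their expected number is thus $O(d^{2j-2})=O(p^{-2}/d^2)$, and Markov's inequality applies.

Let $P_S$ be the coordinate projection on $S$. The number of walks on $j$ vertices that start in $S'$ and continue in $S$ is $\mathbf 1_{S'}^{\mathsf T}(AP_S)^{j-1}\mathbf 1$. Replace the factors $A$ by $p\mathbf J$ one at a time. By (a) and (b), each replacement changes the count by $O(d^{j-2}Nd^{2/3})=o(p^{-2})$. The final value is $|S'||S|^{j-1}p^{j-1}$. With (c), this proves assertion 1.

For assertion 2, apply Theorem 1.1, declaring two paths neighbours when they share their first vertex or their last vertex. There are $O(p^{-2})$ paths, each with $O(d^{j-1})$ neighbours. Two distinct neighbours are both closed with probability $p^3$, except for the pairs in (c), for which the probability is $p^2$. Hence $b_1+b_2=O(1/d)$.

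Finally, the expected number of $r$-cycles through $t$ is at most $(LN)^{r-1}p^r=L^{r-1}d^{r-k}$. ∎

# Conclusion and perspectives

For every cycle cap $k\ge4$, the optimal waiting time has order $p^{-k/(k-1)}$, and greedy policies are asymptotically within $4.8\%$ of it. For all sufficiently large $k$, delaying exchanges gains nothing at leading order.

We have not proved exact optimality for $4\le k<k_0$, and our argument gives no numerical value of $k_0$. For those caps, the optimal constant lies between $k^{-1/(k-1)}$ and $a_k$. A natural way to close this gap is to choose the weights of Section 4.1 separately for each $k$.
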